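\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathsf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
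\renewcommand{\epsilon}{\varepsilon}

\title[Random walk bridges conditioned to stay positive: a short proof]
{A short proof of the invariance principle for\\
random walk bridges conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Caravenna and Chaumont showed that the bridges of an asymptotically stable
random walk, conditioned to stay positive, converge after rescaling to the
corresponding conditioned stable bridges. We give a short proof of their theorem
in its full generality. The only limit theorems for random walks that we need
are those of Skorokhod and Gnedenko, which involve no conditioning.
The proof rests on an exact representation of the conditioned bridge,
whose two ends are cut out of unconditioned walks near their minima.
The lattice and the absolutely continuous case are treated together,
and no estimate from fluctuation theory is required.
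\end{abstract}

\maketitle

\section{Introduction}

By Skorokhod's theorem~\cite{Sko}, a random walk attracted to a stable law
converges, after rescaling, to a stable L\'evy process. This convergence
survives several singular conditionings. Liggett~\cite{Lig} dealt with a
prescribed endpoint. Positivity on a finite time interval, which leads to the
\emph{meander}, was studied by Iglehart~\cite{Igl}, Bolthausen~\cite{Bol} and
Doney~\cite{Don85}, and positivity for all time by Caravenna and
Chaumont~\cite{CC08}, among others.

The combination of the two constraints is more delicate, especially when the
endpoints are close to zero. After the work of Kaigh~\cite{Kai}, and of
Sohier~\cite{Soh} for walks attracted to the normal law, the general result was
obtained by Caravenna and Chaumont~\cite{CC13}. Their proof combines~\cite{CC08}
with the local limit theorems for conditioned walks of Vatutin and
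Wachtel~\cite{VW} and Doney~\cite{Don12}, which they first extend to densities.
Duraj and Wachtel~\cite{DuW} adapted this method to cones. Recently
Xu~\cite{Xu} treated triangular arrays of lattice walks with exponential tails,
by way of survival asymptotics, the convergence of meanders and local limit
theorems for the killed walk.

The purpose of this note is to prove the theorem of~\cite{CC13} without
any such input. We cut the conditioned bridge into three pieces. The middle piece
has its endpoints far from zero, so for it positivity is a harmless condition.
The two outer pieces carry the singular conditioning. Now the cuts may be made
at any two times, hence we may also \emph{average over these times with any
weights we like}. For a suitable choice of weights, each outer piece has
exactly the law of a portion of an \emph{unconditioned} walk, which starts or
ends near the minimum of that walk. Its convergence then follows from Skorokhod's
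theorem. The weights never have to be computed, because they cancel in the
normalization.

Several ingredients are borrowed. Cutting a path into three blocks, with a local
limit theorem on the middle one, is a standard way of estimating killed kernels,
cf.~\cite{DW,Xu}. Finding a conditioned path inside an unconditioned one is the
idea of Bolthausen~\cite{Bol}, also used in~\cite{Don85}. For an endpoint equal
to zero, our Lemma~\ref{th:restart} is the classical splitting at the minimum,
cf.~\cite[Chapter~XII]{Fel}. The convergence of approximate minimizers was used
by Chaumont and Uribe Bravo~\cite{CU15} to condition processes with cyclically
exchangeable increments. What we have not found in the literature is the
averaging over the cutting times, with weights obtained by restarting the walk
whenever it has dropped by the height of the endpoint.

The note is organized as follows.
\begin{itemize}
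\item Section~\ref{sec:main} contains the assumptions and the theorem.
\item Section~\ref{sec:prep} lists the standard facts that we use.
\item In section~\ref{sec:rep} we derive the representation of the conditioned
bridge.
\item In section~\ref{sec:proof} we pass to the limit.
\item For completeness, the appendix proves the lemmas of section~\ref{sec:prep}.
\end{itemize}

\section{The invariance principle}\label{sec:main}

\subsection{Notation and assumptions}

Let $(S=\{S_n\}_{n\ge0},\bbP)$ be a real random walk with $S_0=0$, and let
$(X=\{X_t\}_{t\ge0},\bP)$ be a strictly stable L\'evy process of index
$\alpha\in(0,2]$, with $\rho:=\bP(X_1>0)\in(0,1)$. We write $\bbP_x$ and $\bP_u$
for the laws of $x+S$ and $u+X$. Our assumptions are those of~\cite{CC13}.

\begin{hypothesis}\label{hyp:1}
We have $S_n/a_n\Rightarrow X_1$, for a positive sequence $(a_n)_{n\in\N}$ which
is regularly varying with index $1/\alpha$.
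\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
One of the following holds.
\begin{itemize}
\item \emph{(lattice case)} $S_1$ takes values in $\Z$, and no set $c\Z+d$ with
integers $c\ge2$ and $d$ carries its law.
\item \emph{(absolutely continuous case)} $S_1$ has a density, and for some
$n_0\in\N$ the density of $S_{n_0}$ is essentially bounded.
\end{itemize}
\end{hypothesis}

In the first case we set $\G:=\Z$ and call $\mu$ the counting measure. In the
second case we set $\G:=\R$ and call $\mu$ the Lebesgue measure. Let $f$ be a
Borel density of $S_1$ with respect to $\mu$, and let $f_m$ be its $m$-fold
convolution. Throughout the note, $I$ is a fixed one of the two half-lines
$[0,\infty)$ and $(0,\infty)$.

A \emph{discrete path of length $m\ge0$} is a sequence $s=(s_0,\ldots,s_m)$ in
$\G$. For $m\ge1$ and $x,y\in\G$, we define two measures on such paths:
\begin{equation}\label{eq:BQ}
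\begin{split}
\bbB^m_{x,y}(\dd s)&:=\Big(\prod_{i=1}^m f(s_i-s_{i-1})\Big)\,
\delta_x(\dd s_0)\,\mu(\dd s_1)\cdots\mu(\dd s_{m-1})\,\delta_y(\dd s_m)\,,\\
\bbQ^m_{x,y}(\dd s)&:=\ind_{\{s_1,\ldots,s_{m-1}\in I\}}\,\bbB^m_{x,y}(\dd s)\,.
\end{split}
\end{equation}
Their total masses are $f_m(y-x)$ and $q_m(x,y):=\bbQ^m_{x,y}(1)$. When these are
positive and finite, normalization yields the \emph{bridge} $\bbP^m_{x,y}$ and
the \emph{conditioned bridge} $\bbP^{\uparrow,m}_{x,y}$ respectively. The two
choices of $I$ give the two conditioned bridges considered in~\cite{CC13}.

We endow $\Omega_t:=D([0,t],\R)$ with the Skorokhod $J_1$ topology. A discrete
path $s$ of length $m$ is rescaled to the element $\phi_N(s)$ of $\Omega_{m/N}$
given by
\[
\phi_N(s)(r):=s_{\lfloor Nr\rfloor}/a_N\,,\qquad 0\le r\le m/N\,.
\]

We turn to the limiting laws. The density $g_t$ of $X_t$ is continuous, vanishes
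at infinity and is strictly positive~\cite{Sha}. The stable bridge $\bP^t_{u,v}$
is the law on $\Omega_t$ under which $X_{t-}=X_t=v$ and
\begin{equation}\label{eq:bridge}
\dd\bP^t_{u,v}=\frac{g_{t-r}(v-X_r)}{g_t(v-u)}\,\dd\bP_u
\qquad\text{on }\sigma(X_s,\,s\le r)\,,\ \text{for all }r<t\,,
\end{equation}
cf.~\cite{CU11}. The conditioned stable bridges $\bP^{\uparrow,1}_{a,b}$,
$a,b\ge0$, which appear in~\cite{CC13} are those of Uribe Bravo. They are
characterized by the following two properties, cf.~\cite[Lemma~2 and
Theorem~1]{UB}.
\begin{itemize}
\item[(P1)] For $t,u,v>0$ we have $\bP^t_{u,v}(\inf X>0)>0$, and
$\bP^{\uparrow,1}_{u,v}=\bP^1_{u,v}(\,\cdot\,|\inf X>0)$.
\item[(P2)] The map $(a,b)\mapsto\bP^{\uparrow,1}_{a,b}$ is weakly continuous on
$[0,\infty)^2$.
\end{itemize}
When $X$ is a standard Brownian motion, $\bP^{\uparrow,1}_{0,0}$ is the law of the
normalized Brownian excursion.

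\subsection{The invariance principle}

We can now state the result.

\begin{theorem}[Caravenna and Chaumont \cite{CC13}]\label{th:main}
Suppose that Hypotheses~\ref{hyp:1} and~\ref{hyp:2} hold. Let
$x_N,y_N\in\G\cap[0,\infty)$ satisfy $x_N/a_N\to a$ and $y_N/a_N\to b$, where
$a,b\in[0,\infty)$. Then, for either choice of $I$, the law
$\bbP^{\uparrow,N}_{x_N,y_N}$ is well defined for large $N$, and
\[
\bbP^{\uparrow,N}_{x_N,y_N}\circ\phi_N^{-1}\ \Longrightarrow\
\bP^{\uparrow,1}_{a,b}\qquad\text{on }\Omega_1\,.
\]
\end{theorem}

\begin{remark}\rm
Property (P2) serves only to give the limit its name. Without it, our proof still
shows that the rescaled bridges converge, and that their limit is also the limit
of $\bP^{\uparrow,1}_{u,v}$ as $(u,v)\to(a,b)$ within $(0,\infty)^2$.
The sharp asymptotics of $q_N(x,y)$ in terms of renewal functions, which are a
separate result of~\cite{CC13}, are neither used nor reproved here.
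\end{remark}

\section{Preparatory material}\label{sec:prep}

Everything in this section is standard and concerns unconditioned processes.
The three lemmas are proved in Appendix~\ref{sec:app}.

\subsection{Paths of variable length}

Let $\Omega_*$ be the union of the spaces $\Omega_t$, $t\ge0$, and write $\ell(w)$
for the length of a path $w$, discrete or not. We make $\Omega_*$ a Polish space
by identifying $w\in\Omega_t$, $t>0$, with
$(t,w(t\,\cdot))\in(0,\infty)\times\Omega_1$, and by keeping $\Omega_0=\R$ as a
separate component. Thus $w_N\to w$ if and only if, for large $N$, there are
increasing bijections $\lambda_N:[0,\ell(w)]\to[0,\ell(w_N)]$ such that
\begin{equation}\label{eq:J1}
\|\lambda_N-\mathrm{id}\|_\infty\to0\,,\qquad
\|w_N\circ\lambda_N-w\|_\infty\to0\,.
\end{equation}
The length, the initial value, the final value and the infimum are therefore
continuous on $\Omega_*$.

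If $w'$ starts at the final value of $w$, we denote by $w\odot w'$ their
concatenation, of length $\ell(w)+\ell(w')$. For discrete paths this operation
commutes with $\phi_N$. It is also continuous, as one sees by concatenating the
time changes in \eqref{eq:J1}.

Let us say that $w\in\Omega_T$ has a \emph{simple minimum} at $\theta$ if
$\theta\in(0,T)$, $w$ is continuous at $\theta$, and $w(r)\wedge w(r-)>w(\theta)$
for all $r\ne\theta$, where $w(0-):=w(0)$.

\begin{lemma}\label{th:cut}
Let $w_N\to w$ in $\Omega_*$, where $w$ has a simple minimum at $\theta$, and let
$\theta_N$ be times such that $w_N(\theta_N)-\inf w_N\to0$. Then the portions of
$w_N$ before and after $\theta_N$ converge in $\Omega_*$ to the portions of $w$
before and after $\theta$.
\end{lemma}

\subsection{Limit theorems without conditioning}

Let $m_N/N\to t\in(0,\infty)$, so that $a_{m_N}/a_N\to t^{1/\alpha}$. Skorokhod's
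theorem~\cite{Sko} states that, under $\bbP$,
\begin{equation}\label{eq:Sko}
\phi_N(S_0,\ldots,S_{m_N})\ \Longrightarrow\ (X_r)_{0\le r\le t}
\qquad\text{in }\Omega_*\,.
\end{equation}
Gnedenko's local limit theorem~\cite[Theorems~4.2.1 and~4.3.1]{IL} states that
\begin{equation}\label{eq:Gne}
\sup_{z\in\G}\big|a_Nf_{m_N}(z)-g_t(z/a_N)\big|\ \longrightarrow\ 0\,.
\end{equation}
In the absolutely continuous case no null set has to be removed, because
$f_m=f_{n_0}*f_{m-n_0}$ is continuous for $m>n_0$. Arguing along subsequences, we
get from \eqref{eq:Gne} a constant $C$ such that, for large $N$,
\begin{equation}\label{eq:bound}
a_Nf_m(z)\le C\qquad\text{for all }z\in\G\,,\ N/3\le m\le N\,.
\end{equation}
Another consequence of \eqref{eq:Sko} and \eqref{eq:Gne} is Liggett's theorem.

\begin{lemma}[Liggett \cite{Lig}]\label{th:Lig}
If $m_N/N\to t>0$, and $u_N,v_N\in\G$ satisfy $u_N/a_N\to u$ and $v_N/a_N\to v$,
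then $\bbP^{m_N}_{u_N,v_N}\circ\phi_N^{-1}\Rightarrow\bP^t_{u,v}$ on $\Omega_*$.
\end{lemma}

\subsection{The minimum of the stable process}

The following two facts can be found in~\cite{Mil} and~\cite{UB} respectively.

\begin{lemma}\label{th:min}
For $T>0$, the path $(X_r)_{0\le r\le T}$ has a simple minimum, $\bP$-a.s.
For $t,u,v>0$ we have $\bP^t_{u,v}(\inf X=0)=0$.
\end{lemma}

\section{A representation of the conditioned bridge}\label{sec:rep}

In this section no limit is taken. We fix $N\ge3$ and $x,y\in\G\cap[0,\infty)$,
and we set $n:=\lfloor N/3\rfloor$.

\subsection{Entrance and exit paths}

Consider the following measures on discrete paths of length $k\ge0$:
\begin{align*}
\bbM^k_{x\to}(\dd s)&:=\delta_x(\dd s_0)\prod_{i=1}^k
f(s_i-s_{i-1})\,\ind_I(s_i)\,\mu(\dd s_i)\,,\\
\bbM^k_{\to y}(\dd s)&:=\delta_y(\dd s_k)\prod_{i=1}^k
f(s_i-s_{i-1})\,\ind_I(s_{i-1})\,\mu(\dd s_{i-1})\,.
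\end{align*}
The first is the law of $(S_0,\ldots,S_k)$ under $\bbP_x$, restricted to the event
$\{S_1,\ldots,S_k\in I\}$. The second is the same measure for the walk $-S$
started at $y$, read backward.

We call a random discrete path an \emph{entrance path from $x$} if its law equals
$\sum_{k=0}^np_k\,\bbM^k_{x\to}$ for some constants $p_k\ge0$. We call it an
\emph{exit path to $y$} if its law equals $\sum_{k=0}^np'_k\,\bbM^k_{\to y}$ for
some constants $p'_k\ge0$. The one-point paths $(x)$ and $(y)$ are trivial
examples. The next lemma provides the examples that matter.

\begin{lemma}\label{th:restart}
There are random times $\gamma,\gamma'\in\{0,\ldots,n\}$, which are functions of
$(S_0,\ldots,S_n)$, such that
\begin{equation}\label{eq:nearmin}
S_\gamma\le\min_{0\le j\le n}S_j+x\,,\qquad
S_{\gamma'}\le\min_{0\le j\le n}S_j+y\,,
\end{equation}
and such that, under $\bbP$,
\begin{align*}
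W&:=(x+S_{\gamma+j}-S_\gamma)_{0\le j\le n-\gamma}
&&\text{is an entrance path from }x\,,\\
W'&:=(y+S_j-S_{\gamma'})_{0\le j\le\gamma'}
&&\text{is an exit path to }y\,.
\end{align*}
\end{lemma}

\begin{proof}
We start the walk from $x$, and we restart it from $x$ each time it leaves $I$.
The restart times are
\[
\sigma_0:=0\,,\qquad
\sigma_{i+1}:=\inf\{j>\sigma_i:\ x+S_j-S_{\sigma_i}\notin I\}\,.
\]
Let $\gamma$ be the last restart time in $\{0,\ldots,n\}$. The values
$S_{\sigma_i}$ are non-increasing in $i$, and $S_j\ge S_{\sigma_i}-x$ for
$\sigma_i\le j<\sigma_{i+1}$. Hence $S_j\ge S_\gamma-x$ for all $j\le n$, which is
the first bound in \eqref{eq:nearmin}. Next, for $0\le k\le n$,
\[
\{\gamma=n-k\}=\{n-k\text{ is a restart time}\}\cap
\{x+S_{n-k+j}-S_{n-k}\in I\text{ for }1\le j\le k\}\,.
\]
The first event on the right depends only on the first $n-k$ steps, so it is
independent of the last $k$ steps. Calling $p_k$ its probability, we see that $W$
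has law $\sum_{k=0}^np_k\,\bbM^k_{x\to}$.

For the second path, we apply this construction, with $y$ in place of $x$, to
$S^*_j:=S_{n-j}-S_n$, $0\le j\le n$, which is distributed as $-S$. We obtain a
time $\gamma^*$ and a path $W^*$. With $\gamma':=n-\gamma^*$, the bound
$S^*_{\gamma^*}\le\min S^*+y$ is the second bound in \eqref{eq:nearmin}, and
$W'$ is $W^*$ read backward.
\end{proof}

\subsection{Gluing the pieces}

Let $w,w'$ be discrete paths of length at most $n$. Let $u$ be the final value of
$w$, let $v$ be the initial value of $w'$, and put
$m:=N-\ell(w)-\ell(w')\ge N/3$. For a bounded measurable $F:\Omega_1\to\R$ we set
\begin{equation}\label{eq:PsiN}
\Psi_N(F;w,w'):=a_N\int F\big(\phi_N(w\odot s\odot w')\big)\,\bbQ^m_{u,v}(\dd s)\,.
\end{equation}
Since $\bbQ^m_{u,v}$ has mass at most $f_m(v-u)$, relation \eqref{eq:bound} shows
that, for large $N$,
\begin{equation}\label{eq:dom}
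|\Psi_N(F;w,w')|\le C\,\|F\|_\infty\qquad\text{for all }w,w'\,.
\end{equation}

\begin{lemma}\label{th:rep}
Let $N$ be large. Let $W$ be an entrance path from $x$, and let $W'$ be an
independent exit path to $y$. If $\e[\Psi_N(1;W,W')]>0$, then
$\bbP^{\uparrow,N}_{x,y}$ is well defined and, for every bounded measurable $F$,
\begin{equation}\label{eq:rep}
\bbE^{\uparrow,N}_{x,y}[F\circ\phi_N]
=\frac{\e[\Psi_N(F;W,W')]}{\e[\Psi_N(1;W,W')]}\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k,l\in\{0,\ldots,n\}$. In the definition \eqref{eq:BQ} of $\bbQ^N_{x,y}$ we
separate the first $k$ steps and the last $l$ steps from the others. By Fubini's
theorem,
\[
a_N\,\bbQ^N_{x,y}(F\circ\phi_N)
=\iint\Psi_N(F;w,w')\,\bbM^k_{x\to}(\dd w)\,\bbM^l_{\to y}(\dd w')\,.
\]
The left-hand side does not depend on $k$ and $l$. Multiplying by $p_k\,p'_l$ and
summing, we get
\[
c\,a_N\,\bbQ^N_{x,y}(F\circ\phi_N)=\e[\Psi_N(F;W,W')]\,,\qquad
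c:=\sum_{k,l=0}^np_k\,p'_l\in(0,\infty)\,.
\]
Taking $F=1$ shows that $0<q_N(x,y)<\infty$, and \eqref{eq:rep} follows by
division.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We fix a bounded continuous $F:\Omega_1\to\R$, and we pass to the limit in
\eqref{eq:rep} with $x=x_N$ and $y=y_N$.

\subsection{The outer pieces}\label{sec:outer}

We first choose an entrance path $W_N$ from $x_N$.

If $a>0$, we take the one-point path $W_N:=(x_N)$. Then $\phi_N(W_N)$ converges to
the one-point path $Y:=(a)$.

If $a=0$, we take the path given by Lemma~\ref{th:restart}. By \eqref{eq:Sko} and
Skorokhod's representation theorem, we may assume that $\phi_N(S_0,\ldots,S_n)$
converges a.s.\ to $(X_r)_{0\le r\le1/3}$. By Lemma~\ref{th:min}, this path has a
simple minimum, say at $\theta$. Since $x_N/a_N\to0$, the bound
\eqref{eq:nearmin} allows us to apply Lemma~\ref{th:cut} with $\theta_N=\gamma/N$.
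Therefore
\[
\phi_N(W_N)\ \longrightarrow\ Y:=(X_{\theta+r}-X_\theta)_{0\le r\le1/3-\theta}
\qquad\text{a.s.}
\]

In the same way, using an independent copy $X'$ of $X$, we choose exit paths
$W'_N$ to $y_N$, independent of the paths $W_N$, such that
$\phi_N(W'_N)\to Y'$ a.s. Here $Y':=(b)$ if $b>0$, while for $b=0$
\[
Y':=(X'_r-X'_{\theta'})_{0\le r\le\theta'}\,,
\]
with $\theta'$ the time of the minimum of $X'$ on $[0,1/3]$.

In all cases, the final value of $Y$ and the initial value of $Y'$ are a.s.\
\emph{strictly positive}, and the law of $(Y,Y')$ depends on the sequences
$(x_N)$, $(y_N)$ only through $(a,b)$.

\subsection{The middle piece}

Let $w_N,w'_N$ be deterministic discrete paths of length at most $N/3$, such that
$\phi_N(w_N)\to w$ and $\phi_N(w'_N)\to w'$. Assume that the final value $u$ of
$w$ and the initial value $v$ of $w'$ are strictly positive, and put
$t:=1-\ell(w)-\ell(w')\ge1/3$. We claim that
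\begin{equation}\label{eq:middle}
\Psi_N(F;w_N,w'_N)\ \longrightarrow\ \Psi(F;w,w'):=
g_t(v-u)\,\bE^t_{u,v}\big[F(w\odot X\odot w')\,\ind_{\{\inf X>0\}}\big]\,.
\end{equation}

Indeed, let $u_N,v_N,m_N$ be the quantities attached to $w_N,w'_N$ in
\eqref{eq:PsiN}. Then $u_N/a_N\to u$, $v_N/a_N\to v$, $m_N/N\to t$, and
\[
\Psi_N(F;w_N,w'_N)=a_Nf_{m_N}(v_N-u_N)\;
\bbE^{m_N}_{u_N,v_N}\Big[F\big(\phi_N(w_N\odot S\odot w'_N)\big)\,
\ind_{\{S_1,\ldots,S_{m_N-1}\in I\}}\Big]\,.
\]
The factor in front of the expectation tends to $g_t(v-u)$ by \eqref{eq:Gne}.
By Lemma~\ref{th:Lig}, we may realize the bridges so that $\phi_N(S)\to X$ a.s.,
where $X$ has law $\bP^t_{u,v}$. The factor containing $F$ then tends to
$F(w\odot X\odot w')$, because concatenation is continuous. The indicator lies
between those of $\{\inf\phi_N(S)>0\}$ and $\{\inf\phi_N(S)\ge0\}$. It therefore
tends to $\ind_{\{\inf X>0\}}$, since $\inf X\ne0$ a.s.\ by Lemma~\ref{th:min}.
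Bounded convergence gives \eqref{eq:middle}.

\subsection{Conclusion}

By \S\ref{sec:outer} and \eqref{eq:middle}, we have
$\Psi_N(F;W_N,W'_N)\to\Psi(F;Y,Y')$ a.s. Thanks to \eqref{eq:dom}, the expectations
converge too. The same holds for $F=1$, and $\Psi(1;Y,Y')>0$ a.s.\ by (P1). Hence
Lemma~\ref{th:rep} applies for large $N$, and
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\bbE^{\uparrow,N}_{x_N,y_N}[F\circ\phi_N]
=\frac{\e[\Psi(F;Y,Y')]}{\e[\Psi(1;Y,Y')]}=:L_{a,b}(F)\,.
\end{equation}
We stress that $L_{a,b}(F)$ is the same for all sequences with $x_N/a_N\to a$ and
$y_N/a_N\to b$.

It remains to recognize this limit. If $a,b>0$, then $Y$ and $Y'$ are one-point
paths, and $L_{a,b}(F)=\bE^1_{a,b}[F\,|\inf X>0]=\bE^{\uparrow,1}_{a,b}[F]$ by (P1).
For general $a,b\ge0$, take $u_j,v_j>0$ with $(u_j,v_j)\to(a,b)$. By the case just
settled, there are integers $N_1<N_2<\cdots$ such that
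\[
\Big|\bbE^{\uparrow,N}_{\lfloor u_ja_N\rfloor,\lfloor v_ja_N\rfloor}[F\circ\phi_N]
-\bE^{\uparrow,1}_{u_j,v_j}[F]\Big|\le\frac1j\qquad\text{for all }N\ge N_j\,.
\]
We apply \eqref{eq:limit} to the endpoints that are equal to
$\lfloor u_ja_N\rfloor$ and $\lfloor v_ja_N\rfloor$ for $N_j\le N<N_{j+1}$. Once
divided by $a_N$, they tend to $a$ and $b$, hence
\[
L_{a,b}(F)=\lim_{j\to\infty}\bE^{\uparrow,1}_{u_j,v_j}[F]
=\bE^{\uparrow,1}_{a,b}[F]\,,
\]
where the last equality is (P2). This proves the theorem. \qed

\begin{remark}\rm
The identities of section~\ref{sec:rep} hold for each $N$ separately, and elsewhere
the walk enters only through \eqref{eq:Sko}, \eqref{eq:Gne} and $a_N\to\infty$.
The proof therefore applies unchanged when the step density $f$ depends on $N$,
provided these three relations hold.
\end{remark}

\appendix

\section{Proofs of the lemmas of section~\ref{sec:prep}}\label{sec:app}

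\subsection{Proof of Lemma~\ref{th:cut}}

Let $T:=\ell(w)$, take $\lambda_N$ as in \eqref{eq:J1}, and set
$r_N:=\lambda_N^{-1}(\theta_N)$. Then $w(r_N)\to\inf w$. Every limit point $r$ of
$(r_N)$ thus satisfies $w(r)\wedge w(r-)=\inf w$, which shows that $r_N\to\theta$.
For large $N$, let $\kappa_N$ be an increasing bijection of $[0,T]$ that sends
$\theta$ to $r_N$ and fixes the points at distance more than $2|r_N-\theta|$ from
$\theta$. Since $w$ is continuous at $\theta$, we have
$\|w\circ\kappa_N-w\|_\infty\to0$. So $\lambda_N\circ\kappa_N$ also satisfies
\eqref{eq:J1}, and it sends $\theta$ to $\theta_N$. Its restrictions to
$[0,\theta]$ and $[\theta,T]$ are the required time changes. \qed

\subsection{Proof of Lemma~\ref{th:Lig}}

Write $m=m_N$, and for $r\in[0,1]$ set $Z_N(r):=S_{\lfloor mr\rfloor}/a_N$ and
$Z(r):=X_{tr}$. We have to show that $Z_N\Rightarrow Z$ in $\Omega_1$, under the
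bridge laws. Fix $s\in(0,1)$ and put $j:=\lfloor ms\rfloor$. The law of
$(S_0,\ldots,S_j)$ under $\bbP^m_{u_N,v_N}$ has density
\begin{equation}\label{eq:RN}
\frac{f_{m-j}(v_N-S_j)}{f_m(v_N-u_N)}
=\frac{g_{t(1-s)}(v-Z_N(s))}{g_t(v-u)}+o(1)
\end{equation}
with respect to its law under $\bbP_{u_N}$, and the error is uniform by
\eqref{eq:Gne}. Since $X$ is a.s.\ continuous at time $ts$, relations
\eqref{eq:Sko} and \eqref{eq:bridge} give
$Z_N(\cdot\wedge s)\Rightarrow Z(\cdot\wedge s)$ under the bridge laws.

The increments of the discrete bridge are exchangeable, hence
$\|Z_N-Z_N(\cdot\wedge s)\|_\infty$ is distributed as
$\max_{i\le m-j}|S_i-S_0|/a_N$. For $s>1/2$ and large $N$, this variable depends
only on the first half of the bridge. By \eqref{eq:RN}, the density of that half
is bounded by a constant $K$. Therefore, for $\epsilon>0$,
\[
\limsup_{N\to\infty}\bbP^m_{u_N,v_N}
\big(\|Z_N-Z_N(\cdot\wedge s)\|_\infty>\epsilon\big)
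\le K\,\bP\Big(\sup_{r\le t(1-s)}|X_r|\ge\epsilon\Big)\,,
\]
which vanishes as $s\uparrow1$. Finally, $Z(\cdot\wedge s)\to Z$ uniformly as
$s\uparrow1$, because $X_{t-}=X_t$. We conclude by~\cite[Theorem~3.2]{Bil}. \qed

\subsection{Proof of Lemma~\ref{th:min}}

We have $\bP(X_r<0)=1-\rho>0$ for all $r>0$. By Blumenthal's zero-one law, $X$
a.s.\ takes negative values at arbitrarily small times. By the strong Markov
property, $X$ a.s.\ goes below $X_r$ immediately after $r$, for $r=0$ and for every
jump time $r$. Since $\rho>0$, the same applies to the reversed process
$(X_{(T-r)-}-X_T)_{0\le r<T}$, which is distributed as $-X$. So $X$ goes below
$X_{r-}$ immediately before $r$, for $r=T$ and for every jump time $r<T$. As $T$ is
a.s.\ not a jump time, the non-empty set
\[
\Big\{r\in[0,T]:\ X_r\wedge X_{r-}=\inf_{[0,T]}X\Big\}
\]
consists of continuity times in $(0,T)$. If it had two points, there would be
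rationals $r<r'$ in $(0,T)$ with $\inf_{[r',T]}X-\inf_{[0,r]}X=0$. This has
probability zero, because the difference is the sum of $X_{r'}-X_r$, which has a
density, and of an independent variable. The first claim is proved.

For the second claim, scaling gives
\[
\bP_u\Big(\inf_{[0,r]}X=0\Big)=\bP\Big(\inf_{[0,1]}X=-u\,r^{-1/\alpha}\Big)\,,
\]
which is zero for all but countably many $r$. Choose $r_j\uparrow t$, with
$r_j<t$, outside the exceptional set. By \eqref{eq:bridge}, the events
$\{\inf_{[0,r_j]}X=0\}$ are $\bP^t_{u,v}$-null. Since $X_{t-}=X_t=v>0$, their union
contains $\{\inf_{[0,t]}X=0\}$. \qed

\end{document}
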